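\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sm}{\setminus\{0\}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The sharp fractional Hardy inequality]{The sharp fractional Hardy inequality\\ as a triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frank and Seiringer on the sharp fractional Hardy inequality, for all admissible exponents and with all cases of equality. After averaging over dilations and rotations, the inequality becomes a single instance of $\|a-b\|\geq\big|\|a\|-\|b\|\big|$ in an $L_p$ space. The proof needs no Euler--Lagrange equation, no rearrangement and no reduction to radial functions.
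\end{abstract}

\maketitle

\section{Introduction and main result}

Hardy's inequality controls the size of a function near a point by means of its gradient. For $1\leq p<\infty$ and $u\in C_0^\infty(\R^N\sm)$ its sharp form is
$$
\int_{\R^N}|\nabla u|^p\,dx\geq\left|\frac{N-p}{p}\right|^p\int_{\R^N}\frac{|u(x)|^p}{|x|^p}\,dx\,.
$$
The subject of this note is its counterpart of order $0<s<1$, which compares
$$
E[u]:=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy
\qquad\text{and}\qquad
H[u]:=\int_{\R^N}\frac{|u(x)|^p}{|x|^{ps}}\,dx\,.
$$
Functions may be complex-valued. We write $\dot W^s_p(\R^N)$ and $\dot W^s_p(\R^N\sm)$ for the completions of $C_0^\infty(\R^N)$ and $C_0^\infty(\R^N\sm)$ in the norm $E[\,\cdot\,]^{1/p}$. Our aim is a simple proof of the following result of Frank and Seiringer \cite[Thm.~1.1]{FS}.

\begin{theorem}[\textbf{Sharp fractional Hardy inequality}]\label{main}
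Suppose that $N\geq1$, $0<s<1$ and $1\leq p<\infty$ with $p\neq N/s$. Set $\mathcal Q:=\dot W^s_p(\R^N)$ if $p<N/s$ and $\mathcal Q:=\dot W^s_p(\R^N\sm)$ if $p>N/s$. Then every $u\in\mathcal Q$ satisfies
\begin{equation}\label{eq:main}
E[u]\geq\mathcal C_{N,s,p}\,H[u]\,,
\end{equation}
where
\begin{equation}\label{eq:const}
\begin{split}
\mathcal C_{N,s,p}&:=2\int_0^1 r^{ps-1}\left|1-r^{(N-ps)/p}\right|^p\Phi(r)\,dr\,,\\
\Phi(r)&:=\int_{\Sph^{N-1}}\frac{d\theta}{|e-r\theta|^{N+ps}}\,,
\end{split}
\end{equation}
and $e$ is a fixed unit vector. No larger constant is possible. For $p>1$ equality occurs only for $u\equiv0$. For $p=1$ it occurs exactly when $u$ is a constant multiple of a symmetric decreasing function.
\end{theorem}

Here `symmetric decreasing' means a.e. equal to a non-negative, non-increasing function of $|x|$. The function $\Phi$ is the one in \cite{FS}. Indeed, for $N=1$ it equals $(1-r)^{-1-ps}+(1+r)^{-1-ps}$, and for $N\geq2$ the substitution $t=e\cdot\theta$ gives
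$$
\Phi(r)=|\Sph^{N-2}|\int_{-1}^1\frac{(1-t^2)^{(N-3)/2}}{(1-2rt+r^2)^{(N+ps)/2}}\,dt\,.
$$

\bigskip

For $p=2<N/s$ the best constant goes back to Herbst \cite{H}, and for general $p<N/s$ quantitative bounds on it were found by Maz'ya and Shaposhnikova \cite{MS}. The proof of Theorem \ref{main} in \cite{FS} first shows that
$$
\omega(x):=|x|^{-\alpha}\,,\qquad \alpha:=(N-ps)/p\,,
$$
solves the Euler--Lagrange equation in a principal value sense. It then combines the substitution $u=\omega v$ with a pointwise inequality and a regularization of the kernel. Optimality comes from estimates for two families of truncations of $\omega$, and the case $p=1$ from a rearrangement inequality. (For $p\geq2$ that method also yields a remainder term \cite[Thm.~1.2]{FS}, a separate result which we do not discuss.)

The closest predecessor of our argument is due to Beckner \cite{B}, who obtained short proofs of \eqref{eq:main} from dilation invariance. For $p<N/s$ he passes to radial functions, extracts the factor $\omega$, and applies a triangle inequality on the multiplicative group $(0,\infty)$. His non-linear Stein--Weiss lemma covers more general homogeneous kernels. The idea that the sharp constant comes from the triangle inequality is thus Beckner's. On the half-line, where there are no angular variables, Kijaczko \cite[Thm.~6]{K} recently used the same idea for a fractional Rellich inequality, and noted that it applies to the Hardy inequality there as well. The upper bound \eqref{eq:upper}, from which we deduce optimality, is the radial version of \cite[Thm.~1 and Prop.~10]{K} and is proved in the same way.

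\bigskip

The point of this note is that the reduction to one dimension can be left out altogether. We attach to an arbitrary $u$ the functions $u_z(g)=u(gz)$, where $g$ runs through all dilations and rotations. They lie in one fixed $L_p$ space, and their norms are proportional to $\omega(z)$ \emph{whatever $u$ is}. Moreover, $E[u]$ is \emph{equal} to an integral of $\|u_z-u_e\|^p$ over $z$. The proof of \eqref{eq:main} therefore contains only one inequality, applied to $u$ itself. This has two benefits. The cases of equality are simply those of the triangle inequality, and the ranges $p<N/s$ and $p>N/s$ are handled by the same lines. Averaging over symmetries is of course a classical device for integral operators with homogeneous kernels; compare \cite[Thm.~319]{HLP} and \cite{SW}.

Section \ref{sec:general} contains the change of variables, and Section \ref{sec:proof} derives Theorem \ref{main} from it. Beyond elementary integration theory, we use only Minkowski's inequality and its case of equality.

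\section{Averaging over dilations and rotations}\label{sec:general}

\subsection{A representation formula}

Let $G$ be the set of matrices $g=\rho R$ with $\rho>0$ and $R\in O(N)$, and let $B:=\{z\in\R^N:0<|z|<1\}$. We equip these sets with the measures
$$
d\nu(g):=|\Sph^{N-1}|\,\rho^{N-ps-1}\,d\rho\,dR\,,
\qquad
dm(z):=\frac{2\,dz}{|e-z|^{N+ps}}\,.
$$
Here $dR$ is the invariant probability measure on $O(N)$, so that $R\theta$ is uniformly distributed on $\Sph^{N-1}$ for each unit vector $\theta$. (If $N=1$, then $R=\pm1$ and $|\Sph^0|=2$.) The norm of $L_p(G,\nu)$ is denoted by $\|\cdot\|$. All functions are taken to be Borel measurable, and for $u$ on $\R^N$ and $z\neq0$ we put
$$
u_z(g):=u(gz)\,,\qquad g\in G\,.
$$

\begin{proposition}\label{repr}
If $H[u]<\infty$, then
\begin{equation}\label{eq:norm}
\|u_z\|=\omega(z)\,H[u]^{1/p}\qquad\text{for all } z\neq0\,,
\end{equation}
and
\begin{equation}\label{eq:repr}
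E[u]=\int_B\|u_z-u_e\|^p\,dm(z)\,.
\end{equation}
\end{proposition}

The constant \eqref{eq:const} has the same form as \eqref{eq:repr}. Namely, since $N-1-p\alpha=ps-1$, polar coordinates give
\begin{equation}\label{eq:constrepr}
\mathcal C_{N,s,p}=2\int_0^1|r^{-\alpha}-1|^p\,\Phi(r)\,r^{N-1}\,dr=\int_B|\omega(z)-1|^p\,dm(z)\,.
\end{equation}

\subsection{Proof of Proposition \ref{repr}}

Take $f=|u|^p$ and $F(x,y)=|u(x)-u(y)|^p$ in the following lemma, and note that this $F$ is symmetric.

\begin{lemma}\label{change}
For $f\geq0$ on $\R^N$ and $z\neq 0$ one has
\begin{equation}\label{eq:one}
\int_G f(gz)\,d\nu(g)=\omega(z)^p\int_{\R^N}\frac{f(x)}{|x|^{ps}}\,dx\,,
\end{equation}
and for $F\geq0$ on $\R^N\times\R^N$ one has
\begin{equation}\label{eq:two}
\int_B\int_G F(ge,gz)\,d\nu(g)\,dm(z)=2\iint_{|y|<|x|}\frac{F(x,y)}{|x-y|^{N+ps}}\,dx\,dy\,.
\end{equation}
\end{lemma}

\begin{proof}
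The left side of \eqref{eq:one} equals $\int_0^\infty\int_{\Sph^{N-1}}f(\rho|z|\theta)\,\rho^{N-ps-1}\,d\theta\,d\rho$. Replacing $\rho$ by $\rho/|z|$ gives the right side in polar coordinates. Next, let
$$
f(x):=2\,|x|^{ps}\int_{|y|<|x|}\frac{F(x,y)}{|x-y|^{N+ps}}\,dy\,.
$$
For $x=ge$ with $g=\rho R$ we substitute $y=gz$. Then $|x|=\rho$, $|x-y|=\rho|e-z|$ and $dy=\rho^N dz$, so that $f(ge)=\int_BF(ge,gz)\,dm(z)$. Now \eqref{eq:two} follows from Tonelli's theorem and \eqref{eq:one} at the point $e$.
\end{proof}

\section{Proof of the sharp inequality}\label{sec:proof}

\subsection{The lower bound}

Let $u$ be any function with $H[u]<\infty$. By \eqref{eq:repr}, the triangle inequality, \eqref{eq:norm} and \eqref{eq:constrepr},
\begin{equation}\label{eq:key}
E[u]=\int_B\|u_z-u_e\|^p\,dm(z)\geq\int_B\big|\|u_z\|-\|u_e\|\big|^p\,dm(z)=\mathcal C_{N,s,p}\,H[u]\,.
\end{equation}
This is \eqref{eq:main}. It remains to check that the elements of $\mathcal Q$ are functions with $H[u]<\infty$.

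Both $E$ and $H$ are finite on the test functions defining $\mathcal Q$. In particular, \eqref{eq:key} shows that $\mathcal C_{N,s,p}$ is finite, and it is positive because $\alpha\neq0$. By \eqref{eq:key} again, a sequence $(u_n)$ of test functions which is Cauchy for $E^{1/p}$ has a limit $u$ in $L_p(\R^N,|x|^{-ps}dx)$. Fatou's lemma, along an a.e. convergent subsequence, gives
$$
E[u-u_n]\leq\sup_{k\geq n}E[u_k-u_n]\to0\,.
$$
Thus the element of $\mathcal Q$ defined by $(u_n)$ is represented by the function $u$, its norm is $E[u]^{1/p}$, and $H[u]<\infty$. Hence \eqref{eq:key} holds on all of $\mathcal Q$.

\subsection{Strictness for $p>1$}

Recall that if $1<p<\infty$ and two non-zero elements $a,b$ of $L_p$ satisfy $\|a-b\|=\big|\|a\|-\|b\|\big|$, then $a$ is a positive multiple of $b$; see \cite[Thm.~2.4]{LL}.

Suppose that $u\not\equiv0$ gives equality in \eqref{eq:key}. Then the two integrands agree for a.e. $z\in B$. We fix one such $z$ and obtain $u_z=\omega(z)u_e$, the factor being determined by \eqref{eq:norm}. Applying \eqref{eq:one} to $f(x)=|u(x)|^p/(1+|x|)$ at the points $z$ and $e$, we find
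$$
\int_G\frac{|u_z(g)|^p}{1+|gz|}\,d\nu(g)
=\omega(z)^p\int_G\frac{|u_e(g)|^p}{1+|ge|}\,d\nu(g)
=\int_G\frac{|u_z(g)|^p}{1+|ge|}\,d\nu(g)\,.
$$
This is impossible, since $0<\|u_z\|<\infty$ and $|gz|<|ge|$ for all $g$.

\subsection{Optimality of the constant}

Let $u\in C_0^\infty(\R^N\sm)$ be radial and put $w:=x\cdot\nabla u$. For $z\in B$ we have $u_z=u_{|z|e}$, and therefore $u_e-u_z=\int_{|z|}^1w_{te}\,dt/t$ pointwise on $G$. Minkowski's integral inequality and \eqref{eq:norm} yield
$$
\|u_z-u_e\|\leq\int_{|z|}^1\|w_{te}\|\,\frac{dt}t
=H[w]^{1/p}\int_{|z|}^1t^{-\alpha-1}\,dt
=|\omega(z)-1|\,H[w/\alpha]^{1/p}\,.
$$
By \eqref{eq:repr} and \eqref{eq:constrepr}, this gives an upper bound with the \emph{same} constant,
\begin{equation}\label{eq:upper}
E[u]\leq\mathcal C_{N,s,p}\,H[w/\alpha]\,.
\end{equation}
We insert the standard trial functions $u(x)=\omega(x)\,\phi(\epsilon\ln|x|)$, where $\epsilon>0$ and $0\not\equiv\phi\in C_0^\infty(\R)$. They lie in $C_0^\infty(\R^N\sm)$, and hence in $\mathcal Q$ for both ranges of $p$. Since $w(x)=\omega(x)\,(\epsilon\phi'-\alpha\phi)(\epsilon\ln|x|)$ and $\omega(x)^p|x|^{-ps}=|x|^{-N}$, the substitution $\tau=\epsilon\ln|x|$ turns \eqref{eq:upper} into
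$$
\frac{E[u]}{H[u]}\leq\mathcal C_{N,s,p}\,
\frac{\int_\R|\phi-\epsilon\alpha^{-1}\phi'|^p\,d\tau}{\int_\R|\phi|^p\,d\tau}\,.
$$
The right side tends to $\mathcal C_{N,s,p}$ as $\epsilon\to0$, so the constant cannot be increased.

\subsection{Equality for $p=1$}

Now $\alpha=N-s>0$, so $\|u_z\|\geq\|u_e\|$ for $z\in B$. The difference of the two integrands in \eqref{eq:key} is therefore $\int_GF(ge,gz)\,d\nu(g)$ with
$$
F(x,y):=|u(y)-u(x)|-|u(y)|+|u(x)|\geq0\,.
$$
By \eqref{eq:two}, equality holds in \eqref{eq:main} if and only if
\begin{equation}\label{eq:pone}
|u(y)-u(x)|=|u(y)|-|u(x)|\qquad\text{for a.e. $(x,y)$ with } |y|<|x|\,.
\end{equation}
Every multiple of a symmetric decreasing function has this property.

Conversely, let $u\not\equiv0$ satisfy \eqref{eq:pone}. Squaring and using the symmetry in $x$ and $y$, we see that $u(x)\overline{u(y)}\geq0$ for a.e. $(x,y)$. Fixing a $y$ with $u(y)\neq0$ for which this holds for a.e. $x$ shows that $u$ is a constant multiple of $|u|$.

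Finally, consider the non-increasing function $h(\rho):=\esssup_{|x|>\rho}|u(x)|$. For each $\rho>0$ we have $|u|\leq h(\rho)$ a.e. outside the ball of radius $\rho$ about the origin. Since the right side of \eqref{eq:pone} is non-negative, we also have $|u|\geq h(\rho)$ a.e. inside this ball. Using both facts for all rational $\rho$, we get $h(|x|+)\leq|u(x)|\leq h(|x|-)$ for a.e. $x$. As $h$ has at most countably many jumps, $|u(x)|=h(|x|)$ a.e. So $|u|$ is symmetric decreasing, and Theorem \ref{main} is proved. \qed

\end{document}
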